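\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}

\begin{document}

\title{The $p$-integral solutions of $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the number of independent $p$-integral series solutions of an $A$-hypergeometric system is the number of nonzero eigenvalues of an explicit matrix over a finite field. The set $A$, the prime $p$, the $p$-integral rational parameter, and the center of expansion are arbitrary. We also find the exact $p$-divisibility of these solutions and the exact order of growth of the unbounded ones. The integrality theorem of Adolphson and Sperber is a special case.
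\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide when a hypergeometric series has $p$-integral coefficients. Dwork \cite{D1} needed such series for his $p$-adic formulas for zeros of zeta functions. In one variable there is a criterion of Christol \cite{C}, and there are algorithms due to Caruso and F\"urnsinn \cite{CF}. For $A$-hypergeometric series, Adolphson and Sperber \cite{AS2} used sums of $p$-adic digits to characterize the exponents $v\in[-1,0]^N$ whose associated series is $p$-integral. The main result of their later paper \cite[Theorem~2.21]{AS} treats infinitely many parameters at once. It assumes that $A$ lies on a hyperplane $w=1$ and that the parameters attached to $v$ and its Frobenius conjugates have the largest possible weight $w$. It concludes that all members of a class of contiguous series $F_u$ are $p$-integral.

That is a sufficient condition, and it concerns solutions of one special shape. Our aim is to account for all the $p$-integral solutions. We make no assumption on weights, we allow confluent systems and arbitrarily resonant parameters, and we expand about any point, singular or not, of any smooth toric compactification of the torus. Theorem~\ref{rank} gives the number of independent $p$-integral solutions. Theorem~\ref{content} gives the exact $p$-divisibility of every member of a contiguous family of bounded solutions in terms of finitely many coefficients. Applied to the $F_u$, it expresses their $p$-ordinals as sums of nonnegative terms, which proves and sharpens \cite[Theorem~2.21]{AS} (Corollary~\ref{old}). Both results rest on Theorem~\ref{growth}, which gives the exact order of growth of any solution whose coefficients grow subexponentially, logarithmic solutions included. Two limits remain. As in \cite{AS}, parameters and exponents are rational with denominators prime to $p$. And the Frobenius slopes of the unbounded solutions are computed in closed form only at fixed points of the torus.

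Several of the ingredients have a history. At a smooth ordinary point of a family of varieties, unit roots give bounded solutions; see \cite{D1,K}. Hasse-Witt matrices are related to $A$-hypergeometric series in \cite{AS3,BV}, and Beukers \cite{Be} counts solutions in characteristic~$p$. Minimal average digit sums, and matrices built from the minimizers, occur in Blache's work on exponential sums \cite{Bl1,Bl2}; they are applied to hypergeometric series in \cite[Section~6]{AS1}. Critical cycles and potentials are standard tools of min-plus algebra \cite{BCOQ}. The comparison of growth with Frobenius slopes goes back to Dwork \cite{D2}. For modules in one variable that are pure of bounded quotient, the two differ by a constant, as conjectured by Chiarellotto and Tsuzuki \cite{CT} and proved by Ohkubo \cite{O}. For resonant parameters no single constant works, and $p$-integral solutions of different slopes can coexist (Section~10).

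Section 2 introduces a finite graph and states the theorems. Section 3 collects estimates. In Section 4 we use the $p$-adic Gamma function of the Euler operators to split a series into pieces without changing its norm. The link between that function and Frobenius is due to Boyarsky \cite{Bo} and is also used in \cite{AS}. The splitting yields the Dwork-Frobenius operator in Section 5, and the theorems are proved in Sections 6--8. Section 9 specializes them to the setting of \cite{AS}, and Section 10 treats two resonant examples. The outside results needed for the three theorems are the holonomicity of the system, standard finiteness properties of holonomic modules, Amice's theorem on Mahler coefficients, and the local analyticity of the $p$-adic Gamma function.

{\bf Notation.} Fix a prime $p$ and a finite extension $\Omega$ of ${\mathbb Q}_p$ containing an element $\pi$ with $\pi^{p-1}=-p$. Let ${\mathcal O}$, ${\mathfrak m}$, ${\mathbb F}$ be its ring of integers, maximal ideal, and residue field. We normalize by $\ord p=1$ and $|p|=1/p$, and put $\langle c\rangle=\pi^{(p-1)c}$ for $c\in(p-1)^{-1}\Z$. For a real vector $x$, $|x|_1$ is the sum of the usual absolute values of its coordinates. Let $\N=\{0,1,\dots\}$ and $I_k=\{0,\dots,p^k-1\}^N$. For $m\in\N^N$, let $(p-1)c(m)$ be the sum of all base $p$ digits of all coordinates of $m$, and let $m!!$ be the product of the factorials of those digits. We write $\ll$ for an inequality up to a constant factor and $\asymp$ when it holds in both directions.

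\section{Statement of results}

Let $A=\{\ba_1,\dots,\ba_N\}$ be any finite subset of $\Z^n$ and write $Ax=\sum_jx_j\ba_j$. Let $C(A)$ be the real cone generated by $A$ and $C(A)^\circ$ its relative interior. Fix a positive integer $D$ prime to $p$ and put $\cP=D^{-1}\Z A$. Set $\nabla_j=\pi^{-1}\partial/\partial\Lambda_j$ and $\delta_j=\Lambda_j\partial/\partial\Lambda_j$. The $A$-hypergeometric system with parameter $u\in\cP$ consists of the box and Euler equations
\begin{equation}\label{system}
\nabla^mf=\nabla^{m'}f\quad(m,m'\in\N^N,\ Am=Am'),\qquad (A\delta-u)f=0.
\end{equation}
The factor $\pi$ is Dwork's normalization. It has no effect when $A$ is {\it nonconfluent}, that is, when some linear form $w$ takes the value $1$ at every $\ba_j$.

A {\it center\/} consists of a basis $X_1,\dots,X_N$ of the group of Laurent monomials in~$\Lambda$, an integer $e$ with $0\le e\le N$, and roots of unity $\lambda=(\lambda_{e+1},\dots,\lambda_N)$ in $\Omega$ of order prime to $p$. It stands for the point where $X_h=0$ for $h\le e$ and $X_h=\lambda_h$ for $h>e$. For suitable $\Omega$, every $\overline{\mathbb F}_p$-point of a smooth toric compactification of the torus lifts to a center. Put $t_h=X_h/\lambda_h-1$ for $h>e$, fix any $\ell\in\N$, and consider formal series
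\begin{equation}\label{series}
f=\sum \xi_{x,\kappa,\nu}\,X^x(\log X)^\kappa t^\nu,\qquad \xi_{x,\kappa,\nu}\in\Omega,
\end{equation}
where $x\in D^{-1}\Z^e$, $\kappa\in\{0,\dots,\ell\}^e$, and $\nu\in\N^{N-e}$. For $0<r\le1$ put
\[ \|f\|_r=\sup\,|\xi_{x,\kappa,\nu}|\,p^{-r(|x|_1+|\nu|_1)}\,r^{-|\kappa|_1}. \]
Let $R=R_\lambda$ be the space of series for which all these norms are finite, and let $V_u$ be the space of solutions of \eqref{system} in $R$. When $e=0$ or $e=N$ we take $X=\Lambda$. In the first case $R$ is the ring of analytic functions on the open unit polydisk about $\lambda$. In the second case it contains the formal series studied in \cite{AS}.

As $r$ decreases to $0$, $\|f\|_r$ increases to a limit $\|f\|_0\le\infty$. We call $f$ {\it bounded\/} if $\|f\|_0<\infty$. This means that $f$ has no logarithms and has bounded coefficients, and then $\ord f:=-\log_p\|f\|_0$ is the least ordinal of a coefficient. We call $f$ {\it $p$-integral\/} if $\ord f\ge0$.

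Let $\rho:{\mathbb R}^N\to{\mathbb R}^e$ be the linear map sending $l\in\Z^N$ to the exponents of $X_1,\dots,X_e$ in $\Lambda^l$. The {\it initial monomials\/} are the finitely many $X^x$ with $x\in D^{-1}\Z^e\cap\rho([-1,0]^N)$. We write $\ini f$ for the part of \eqref{series} involving only these monomials, so with $\kappa=0$ and $\nu=0$. For $e=0$ this is the value $f(\lambda)$.

Now fix $u\in\cP$ and put
\[ \cM_k=\{z\in\cP\mid u-p^kz\in\N A\},\qquad Y_k=\cP\cap p^{-k}(u-AI_k). \]
Then $\cM_k=Y_k-\N A$ and $\cM_{k+1}=\{z\in\cP\mid pz\in\cM_k\}$. All $Y_k$ lie in one finite set, so the sequence $\cM_k$ is eventually periodic. Choose $q=p^b>1$ such that $\cM_{2b}=\cM_b$, $q\equiv1\pmod D$, and $\lambda^q=\lambda$. The set $\cM:=\cM_b$ satisfies
\begin{equation}\label{stable}
\cM-\N A=\cM,\qquad \cM=\{z\in\cP\mid qz\in\cM\}.
\end{equation}
Since $C(A)\cap\Z A$ is covered by finitely many translates of $\N A$, some translate of it lies in $\N A$. Hence for $y\in\cP$ and $z\in\cP\cap(-C(A)^\circ)$,
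\begin{equation}\label{deep}
y-Tz\in\N A\quad\text{for all large integers $T$ with $y-Tz\in\Z A$.}
\end{equation}
In particular, if $u\in-C(A)^\circ$, then $\cM=(u+\Z A)\cap(-C(A)^\circ)$, which is the set used in \cite{AS}.

Make $\cM$ into a directed graph by drawing an edge from $y$ to $z$, with {\it label\/} $m$ and {\it cost\/} $c(m)$, for each $m\in I_b$ with $y=Am+qz$. Reading labels as base $q$ digits, we identify the walks of length $K$ from $y$ with the $m\in I_{Kb}$ for which $z=(y-Am)/q^K$ lies in $\cP$. The walk ends at $z$ and its total cost is $c(m)$. So the walks from a given vertex stay in a finite set, and all sufficiently long ones end in the finite set
\[ Z=\cM\cap A[-1,0]^N. \]
No edge leaves $Z$. A {\it cycle\/} is a closed walk of positive length without repeated vertices. All cycles lie in $Z$. The {\it mean\/} of a closed walk of length $L$ is its cost divided by $bL$.

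We say that a cycle {\it leads to\/} $z\in\cM$ if $y-q^Kz\in\N A$ for one of its vertices $y$ and some $K\ge0$. Let $\mu(z)$ be the least mean of a cycle leading to $z$, with $\min\emptyset=\infty$. The function $\mu$ does not increase along edges, and $\mu(z-\ba_j)\le\mu(z)$. A cycle is {\it critical\/} if its mean equals the value of $\mu$ at its vertices. Its vertices and edges are then also called critical. Replacing $b$ by a multiple does not change $\cM$, $\mu$, or the critical vertices, since one can step backward along a cycle to adjust $K$ and can traverse the cycle repeatedly. We may and do assume that every critical vertex carries a critical cycle of length one.

Let $\cH$ be the space of collections $(h_z)$, indexed by the critical vertices, of ${\mathbb F}$-linear combinations of initial monomials. Define an ${\mathbb F}$-linear operator $H$ on $\cH$ by
\begin{equation}\label{hasse}
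(Hh)_y=\ini\sum\frac{\Lambda^m}{m!!}\,h_z(X^q),
\end{equation}
where the sum is over the critical edges from $y$, with label $m$ and endpoint $z$. Our principal result is that $H$ counts the $p$-integral solutions.

\begin{theorem}\label{rank}
For every $A$, every $u\in\cP$, and every center, the $p$-integral solutions of \eqref{system} form a free ${\mathcal O}$-module of rank $\deg\det(I-TH)$.
\end{theorem}

To describe individual solutions we consider contiguous parameters together. Let $S\subseteq\cP$ satisfy $S-\N A=S$. A {\it family\/} on $S$ is a collection $\bff=(f_z)_{z\in S}$ with $f_z\in V_z$ and $\nabla_jf_z=f_{z-\ba_j}$. Let $W$ be the space of families on $\cM$. In Section 4 we define an explicit operator $\Psi:R_\lambda\to R_{\lambda^p}$, which has the following property.

\begin{proposition}\label{descent}
The space $W$ is finite-dimensional. Sending $f\in V_u$ to the collection $f_z=\Psi^b\nabla^mf$, where $Am=u-qz$, is an isomorphism $V_u\to W$. The formula $(\Theta\bff)_z=\Psi^bf_{qz}$ defines an automorphism of $W$. A solution is bounded if and only if all members of its family are bounded.
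\end{proposition}

If $u\in\cM$, then $\bff\mapsto f_u$ is also an isomorphism $W\to V_u$, because following it by the isomorphism above gives $\Theta$. The inverse $\alpha$ of $\Theta$ is the {\it Dwork-Frobenius operator}. Write $W=\bigoplus_sW^{(s)}$, where the eigenvalues of $\alpha$ on $W^{(s)}$ have ordinal $bs$. We call $s$ the {\it slope\/} and write $\bff=\sum_s\bff^{(s)}$ accordingly.

For $y\in\cM$ and a critical vertex $z$, let $\Delta(y,z)$ be the least value of $c(m)-Kb\mu(z)$ over all walks $m\in I_{Kb}$ from $y$ to $z$, of any length $K\ge0$, and let $\Delta(y,z)=\infty$ if there is no such walk. The minimum exists because every cycle on such a walk has mean at least $\mu(z)$.

\begin{theorem}\label{content}
Let $\bff\in W$ be a family of bounded series. Then for every $y\in\cM$
\[ \ord f_y=\min_{z\ {\rm critical}}\big\{\Delta(y,z)+\ord\ini f_z^{(\mu(z))}\big\}. \]
\end{theorem}

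\begin{theorem}\label{growth}
Let $f\in V_u$ be nonzero, with family $\bff$. Let $\gamma$ be the maximum of $s-{\rm mean}(\Sigma)$ over all slopes $s$ and cycles $\Sigma$ such that $f_z^{(s)}\ne0$ for some vertex $z$ of~$\Sigma$. Then $\gamma\ge0$ and $\|f\|_r\asymp r^{-\gamma}$ as $r\to0$.
\end{theorem}

\section{Some $p$-adic estimates}

The space $R$ is complete for its family of norms, and finite sums are dense in it. The letters $C$ and $r_0$ denote positive constants independent of $f$ and $r$.

\begin{lemma}\label{binom}
For $0<r\le1$, $l\in\Z^N$, and $i\in\N$ we have
\[ \|\Lambda^lf\|_r\le p^{Cr|l|_1}\|f\|_r,\qquad \Big\|\binom{\delta_j}{i}f\Big\|_r\le p^{Cri}\|f\|_r. \]
\end{lemma}

\begin{proof}
The first estimate holds because multiplication by $X_h^{\pm1}$ has norm at most~$p^r$. Put $\vartheta_h=X_h\partial/\partial X_h$. Then $\binom{\delta_j}{i}$ is an integer-valued polynomial of degree $i$ in the $\vartheta_h$, hence a $\Z$-linear combination of products $\prod_h\binom{\vartheta_h}{i_h}$ with $\sum i_h\le i$. So it is enough to treat $\binom{\vartheta_h}{i}$ with $i\ge1$.

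For $h>e$ this is $(1+t_h)^i(\partial/\partial t_h)^i/i!$, which has norm at most $p^{ri}$. For $h\le e$ it acts on the coefficient of $X^x$ as $\binom{x_h+\partial}{i}$, where $\partial$ is differentiation with respect to $\log X_h$. Since $x_h\in\Z_p$, Vandermonde's identity writes this as a $\Z_p$-linear combination of $1$ and the operators
\[ \binom{\partial}{i'}=\pm\frac{\partial}{i'}\prod_{0<a<i'}\Big(1-\frac{\partial}{a}\Big),\qquad 1\le i'\le i. \]
The coefficient of $\partial^k$ therefore has absolute value at most $i^k$. As $\partial$ has norm at most $r$ and $\partial^{\ell+1}=0$, we get the bound $\max(1,ri)^\ell\le p^{\ell ri}$.
\end{proof}

Let $g:\Z_p\to\Z_p$ be locally analytic, with Mahler expansion $g(x)=\sum_ig_i\binom xi$. Then $|g_i|\le\sup|g|$, and by Amice's theorem \cite{Am} we have $|g_i|p^{\epsilon i}\to0$ for some $\epsilon>0$. By Lemma~\ref{binom}, the series $g(\delta_j)=\sum_ig_i\binom{\delta_j}{i}$ defines an operator on $R$.

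\begin{lemma}\label{calculus}
There are $C$ and $r_0$, depending on $g$, such that
\[ \|g(\delta_j)f\|_r\le p^{Cr}\sup|g|\cdot\|f\|_r\qquad(0\le r\le r_0). \]
The map $g\mapsto g(\delta_j)$ is a ring homomorphism. It is compatible with the substitutions $x\mapsto ax+a'$ for $a,a'\in\Z$, and $g(\delta_j)\Lambda^l=\Lambda^lg(\delta_j+l_j)$.
\end{lemma}

\begin{proof}
With $C$ as in Lemma~\ref{binom} and $r\le\epsilon/C$, we have $|g_i|p^{Cri}\le\sup|g|$ for all $i$ beyond a bound $i_0$ independent of $r$. The remaining terms are at most $p^{Cri_0}\sup|g|$. This proves the estimate, the case $r=0$ following in the limit.

The other assertions are clear for polynomials. They extend to $g$ by continuity for the norm $\sup_i|g_i|p^{\epsilon i}$. Indeed, this norm is submultiplicative and is not increased by the substitutions, because an integer-valued polynomial of degree $i$ is a $\Z$-linear combination of $\binom x0,\dots,\binom xi$.
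\end{proof}

Let $\Phi:R_{\lambda^p}\to R_\lambda$ be the $\Omega$-linear substitution $\Lambda\mapsto\Lambda^p$. It sends $X^x$ to $X^{px}$, $\log X_h$ to $p\log X_h$, and $t_h$ to $(1+t_h)^p-1$. We have $\delta_j\Phi=p\Phi\delta_j$.

\begin{lemma}\label{split}
The map $(g_d)_{d\in I_1}\mapsto f=\sum_{d\in I_1}\Lambda^d\Phi g_d$ is a bijection from $(R_{\lambda^p})^{I_1}$ to $R_\lambda$. For $0<r\le1$, the numbers $\|f\|_{r/p}$ and $\max_d\|g_d\|_r$ agree up to a factor between $p^{-Cr}$ and $p^{Cr}$.
\end{lemma}

\begin{proof}
The $\Lambda^d$ and the $X^d$ are two sets of representatives for the Laurent monomials modulo $p$-th powers, so by Lemma~\ref{binom} we may use the latter. After a change of basis over ${\mathcal O}$ we may use the products $\prod_{h\le e}X_h^{d_h}\prod_{h>e}t_h^{d_h}$ instead.

Suppose first that $\Phi$ is altered so as to send $t_h$ to $t_h^p$. The map $(d,x)\mapsto d+px$ is a bijection from $\{0,\dots,p-1\}\times D^{-1}\Z$ to $D^{-1}\Z$, and likewise with $\N$ in place of $D^{-1}\Z$. Also $|p|(r/p)^{-1}=r^{-1}$. So the assertion follows by comparing monomials.

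The true map is this one followed by the operator that sends $t_h^{d+p\nu}$, with $0\le d<p$, to $t_h^d((1+t_h)^p-1)^\nu$ in each variable. For $\|\cdot\|_{r/p}$ that operator differs from the identity by an operator of norm at most $p^{-1+r(p-1)/p}<1$. It is therefore an automorphism of $R$ preserving these norms.
\end{proof}

In the notation of Lemma~\ref{split}, put $\psi f=g_0$. Uniqueness of the decomposition and Lemma~\ref{calculus} give
\begin{equation}\label{psi}
g_d=\psi(\Lambda^{-d}f),\qquad \psi\Lambda^{pl}=\Lambda^l\psi,\qquad \psi\,g(\delta_j)=g(p\delta_j)\,\psi.
\end{equation}
In particular, $\psi\,g(\delta_j)$ depends only on the restriction of $g$ to $p\Z_p$.

\section{The $p$-adic Gamma function of the Euler operators}

For $x\in\N$ define $G(x)$ by $x!=G(x)(-p)^{\lfloor x/p\rfloor}\lfloor x/p\rfloor!$. Up to a sign that depends only on $x$ modulo $p^2$, this is $\Gamma_p(x+1)$. Morita's function $\Gamma_p$ is locally analytic \cite{M}, so $G$ extends to a locally analytic function $\Z_p\to\Z_p^\times$. For $x\in p\Z_p$ and $0\le d<p$ we have
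\begin{equation}\label{G}
G(x+d)=G(x)(x+1)\cdots(x+d),\qquad G(x+p)=-G(x+p-1).
\end{equation}
By Wilson's theorem, $G(x+d)\equiv d!\pmod p$. Put
\[ {\bf G}=\prod_{j=1}^NG(\delta_j),\qquad \Psi=\psi\circ{\bf G}. \]

\begin{lemma}\label{commute}
We have $\Psi\delta_j=p\delta_j\Psi$, $\Psi\nabla_j^p=\nabla_j\Psi$, and
\begin{equation}\label{key}
{\bf G}f=\sum_{d\in I_1}\pi^{|d|_1}\Lambda^d\,\Phi\Psi\nabla^df.
\end{equation}
\end{lemma}

\begin{proof}
The first relation follows from \eqref{psi}. For the others we can work one index $j$ at a time, and we omit it. We have $\pi^d\nabla^d=(\delta+1)\cdots(\delta+d)\Lambda^{-d}$. For $0\le d<p$, Equations \eqref{psi} and \eqref{G} give
\[ \psi\Lambda^{-d}G(\delta)=\psi\,G(\delta+d)\Lambda^{-d}=\pi^d\psi\,G(\delta)\nabla^d. \]
With Lemma~\ref{split} this proves \eqref{key}. Similarly,
\[ \pi^p\psi\,G(\delta)\nabla^p=-\psi\,(\delta+p)G(\delta+p)\Lambda^{-p}=-p(\delta+1)\Lambda^{-1}\psi\,G(\delta), \]
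and the right-hand side is $\pi^p\nabla\psi\,G(\delta)$.
\end{proof}

\begin{proposition}\label{digits}
There are $C$ and $r_0$ such that the following hold for every $k\ge0$. For $m\in I_k$ write $f_{[m]}=\langle c(m)\rangle\Psi^k\nabla^mf$.

{\bf (a)} The map $f\mapsto(f_{[m]})_{m\in I_k}$ is a bijection from $R_\lambda$ to $(R_{\lambda^{p^k}})^{I_k}$.

{\bf (b)} For $0\le r\le r_0$,
\[ p^{-Cr}\|f\|_{r/p^k}\le\max_{m\in I_k}\|f_{[m]}\|_r\le p^{Cr}\|f\|_{r/p^k}. \]

{\bf (c)} If $f$ is $p$-integral, then so is each $f_{[m]}$, and
\[ f\equiv\sum_{m\in I_k}\frac{\Lambda^m}{m!!}\,\Phi^kf_{[m]}\pmod p. \]
\end{proposition}

\begin{proof}
Let $k=1$. By Lemma~\ref{calculus}, ${\bf G}$ is invertible and both ${\bf G}^{\pm1}$ have norm at most~$p^{Cr}$. So (a) and (b) follow from \eqref{key} and Lemma~\ref{split}. For (c), we have
\[ {\bf G}^{-1}\Lambda^d\Phi=\Lambda^d\Phi\prod_jG(d_j+p\delta_j)^{-1}, \]
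and we apply Lemma~\ref{calculus} with $r=0$ to the functions $G(d_j+px)^{-1}-1/d_j!$, whose values are divisible by $p$.

The general case follows by iteration, since Lemma~\ref{commute} gives
\[ (\Psi\nabla^{d_{k-1}})\cdots(\Psi\nabla^{d_0})=\Psi^k\nabla^m\qquad\text{for } m=\sum_id_ip^i. \]
The exponents lost in (b) add up to at most $C(r+r/p+\cdots)\le2Cr$.
\end{proof}

\begin{corollary}\label{chase}
Let $f$ be $p$-integral. Modulo $p$, the coefficient of $X^xt^\nu$ in $f$ is an ${\mathcal O}$-linear combination of the coefficients of the monomials $X^{x'}t^{\nu'}$ in the $f_{[m]}$, $m\in I_k$, where $x'=(x-\rho(m))/p^k$ and $\nu'\le\nu/p^k$. These monomials are initial if $X^xt^\nu$ is initial. They are also initial if $k$ is sufficiently large in terms of $x$ and~$\nu$.
\end{corollary}

\begin{proof}
The first assertion follows from (c), since $\Phi t_h\equiv t_h^p\pmod p$. The second holds because $(v-m)/p^k\in[-1,0]^N$ for $v\in[-1,0]^N$. For the third, note that $x'$ lies in the discrete set $D^{-1}\Z^e$ and in $p^{-k}x+\rho([-1,0]^N)$.
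\end{proof}

\section{The Dwork-Frobenius operator on families}

\begin{lemma}\label{finite}
Each $V_u$ is finite-dimensional. If $z\in p^{-k}\cP$ and $z\notin\cP$, then the equation $(A\delta-z)f=0$ has no nonzero solution in $R$.
\end{lemma}

\begin{proof}
Let ${\mathcal D}$ be the ring of algebraic differential operators on the torus. The ${\mathcal D}$-module $M$ defined by \eqref{system} is holonomic \cite[Theorem~3.9]{A}. The space of all formal series \eqref{series} is the linear dual of a holonomic right ${\mathcal D}$-module $P$, namely, an external product of connections of finite rank in the variables $X_h$, $h\le e$, and of delta modules at the points $\lambda_h$, $h>e$. So the formal solutions form the dual of $P\otimes_{\mathcal D}M$. This is finite-dimensional because holonomicity is preserved by tensor products and by direct image to a point \cite[Section~3.2]{HTT}.

For $z$ as stated there is a rational linear form $h$, integral on $A$, with $|h(z)|>1$. A solution satisfies $h(z)f=\sum_jh(\ba_j)\delta_jf$, hence $|h(z)|\,\|f\|_r\le p^{Cr}\|f\|_r$ by Lemma~\ref{binom}. Taking $r$ small gives $f=0$.
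\end{proof}

Let $S\subseteq\cP$ satisfy $S-\N A=S$ and put $S'=\{z\in\cP\mid qz\in S\}$. Let $\bff=(f_z)_{z\in S'}$ be any collection of elements of $R$, and set $f_z=0$ for $z\notin\cP$. By Proposition~\ref{digits}(a) there is a unique collection $\alpha\bff=(g_y)_{y\in S}$ with
\begin{equation}\label{alpha}
\Psi^b\nabla^mg_y=f_{(y-Am)/q}\qquad(m\in I_b).
\end{equation}
Taking $y=qz$ and $m=0$ gives $f_z=\Psi^bg_{qz}$, so $\alpha$ is injective. A collection is a family exactly when all the expressions
\[ E_{0,z}(\bff)=(A\delta-z)f_z,\qquad E_{j,z}(\bff)=\nabla_jf_z-f_{z-\ba_j}\quad(1\le j\le N) \]
vanish. Let $m\in I_b$ and $z=(y-Am)/q$. Lemma~\ref{commute} and \eqref{alpha} give, for $1\le j\le N$,
\begin{equation}\label{errors}
\begin{aligned}
\Psi^b\nabla^mE_{0,y}(\alpha\bff)&=qE_{0,z}(\bff),\\
\Psi^b\nabla^mE_{j,y}(\alpha\bff)&=0&&\text{if $m_j<q-1$,}\\
\Psi^b\nabla^m\nabla_j^{q-1}E_{j,y}(\alpha\bff)&=E_{j,z}(\bff)&&\text{if $m_j=0$.}
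\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{descent}]
By \eqref{errors} and Proposition~\ref{digits}(a), $\alpha$ maps families on $S'$ to families on $S$. By Lemma~\ref{commute}, the formula $(\Theta\bg)_z=\Psi^bg_{qz}$ maps families on $S$ to families on $S'$. We have seen that $\Theta\alpha$ is the identity. For a family $\bg$ on $S$, the series $\Psi^b\nabla^mg_y$ satisfies the Euler equations with parameter $z=(y-Am)/q$. It equals $(\Theta\bg)_z$ if $z\in\cP$ and vanishes otherwise by Lemma~\ref{finite}. Hence $\alpha\Theta\bg=\bg$.

For $S=u-\N A$, the families on $S$ correspond to the elements of $V_u$, and $S'=\cM$. For $S=\cM$ we also have $S'=\cM$. This gives both isomorphisms, and $W$ is finite-dimensional by Lemma~\ref{finite}. Finally, if $f\in V_u$ has family $\bff$, then Proposition~\ref{digits}(b) and Lemma~\ref{binom} give, for small $r$,
\begin{equation}\label{compare}
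\|f\|_{r/q}\asymp\max_{y\in Y_b}\|f_y\|_r,\qquad \|f_z\|_r\ll\|f\|_{r/q}\quad\text{for each $z\in\cM$.}
\end{equation}
This proves the last assertion.
\end{proof}

We record two formulas for $\bff\in W$. First, for $y,z\in\cM$ and $m\in\N^N$,
\begin{equation}\label{transport}
(\Theta^K\bff)_z=\Psi^{Kb}\nabla^mf_y\qquad\text{if $y=Am+q^Kz$.}
\end{equation}
Second, by Proposition~\ref{digits}(b) and Lemma~\ref{finite}, for $0\le r\le r_0$,
\begin{equation}\label{walks}
\|f_y\|_{r/q^K}=p^{O(r)}\max\,p^{-c(m)}\|(\Theta^K\bff)_z\|_r.
\end{equation}
Here the maximum is over the walks $m$ of length $K$ from $y$, $z$ is the endpoint, and the implied constant is independent of $\bff$, $y$, and $K$.

{\bf Remark.} The function equal to $G$ on $p\Z_p$ and to $0$ elsewhere has exponential generating function $\exp(-T^p/p)$. Its Mahler expansion gives $\Phi\Psi=\sum_m\sigma_m\Lambda^m\nabla^m$, where $\sum_m\sigma_mT^m=\prod_j\exp(\pi T_j^p-\pi T_j)$. So on the generating series of a family, $\Psi$ divides by Dwork's exponential and then undoes $\Phi$. This is why $\alpha$ plays the role of the $b$-th iterate of the operator of \cite{AS}, which is built from the Artin-Hasse series instead.

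\section{Proof of Theorem \ref{growth}}

An operator on a finite-dimensional $p$-adic vector space whose eigenvalues are units is an automorphism of some lattice. After extending scalars and rescaling, it follows that for any norm on $W$
\begin{equation}\label{pure}
\|\Theta^K\bg\|\asymp q^{Ks}\|\bg\|\qquad(\bg\in W^{(s)},\ K\in\Z).
\end{equation}
By \eqref{transport}, the families that vanish at every vertex of a given cycle form a subspace stable under $\Theta$. Being finite-dimensional, it is stable under $\alpha$ too.

For the upper bound, fix $y$ and $s$. Consider a walk $y=z_0,\dots,z_K$, with label $m$, such that $(\Theta^K\bff^{(s)})_{z_K}\ne0$. By \eqref{transport}, $(\Theta^i\bff^{(s)})_{z_i}\ne0$ for all $i$. Decompose the walk into cycles and a path without repeated vertices. The path has bounded length, and $\bff^{(s)}$ does not vanish identically on any of the cycles. By \eqref{walks}, arbitrarily long walks of this kind exist for some $y$ and $s$, so $\gamma$ is a maximum over a nonempty set. Each of the cycles has mean at least $s-\gamma$, hence $c(m)\ge Kb(s-\gamma)-O(1)$. Now \eqref{walks} and \eqref{pure} give
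\[ \|f_y^{(s)}\|_{r_0/q^K}\ll q^{K\gamma}. \]
Since the norms are monotone in $r$, \eqref{compare} gives $\|f\|_r\ll r^{-\gamma}$.

For the lower bound, choose $s$ and a cycle of mean $s-\gamma$ with a vertex $z$ such that $f_z^{(s)}\ne0$. Let $L$ be its length. The kernel of $\bg\mapsto g_z$ is stable under $\Theta^L$ by \eqref{transport}, so the slope decomposition passes to the quotient of $W$ by this kernel. Therefore $\|(\Theta^{LK}\bff)_z\|_{r_0}\gg q^{LKs}$. Applying \eqref{walks} to the walk that goes $K$ times around the cycle, we get $\|f_z\|_{r_0/q^{LK}}\gg q^{LK\gamma}$. By \eqref{compare} and monotonicity, $\|f\|_r\gg r^{-\gamma}$. Finally, $\gamma\ge0$ because $\|f\|_r$ does not decrease as $r\to0$. \qed

\begin{corollary}\label{bounded}
Let $B_s$ be the space of $\bff\in W^{(s)}$ such that $f_z=0$ whenever $\mu(z)<s$. It is stable under $\alpha^{\pm1}$, and it is zero unless $s$ is the mean of a critical cycle. The space of families of bounded series is $\bigoplus_sB_s$.
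\end{corollary}

\begin{proof}
Suppose that $\bg\in W$ vanishes on a cycle leading to $z$, say $y=Am+q^Kz$ with $y$ on the cycle. Then $g_z=\Psi^{Kb}\nabla^m(\alpha^K\bg)_y=0$. So $B_s$ consists of the elements of $W^{(s)}$ that vanish on all cycles of mean less than $s$. This gives the stability and, by Theorem~\ref{growth}, the last assertion. If $\bff\in B_s$ is nonzero, the inequality $\gamma\ge0$ provides a cycle of mean at most $s$ with a vertex $z$ such that $f_z\ne0$. Then $\mu(z)\ge s$, so the cycle is critical of mean $s$.
\end{proof}

\section{Proof of Theorem \ref{rank}}

The $p$-integral solutions form a lattice in the space of bounded solutions, so we must compute $\sum_s\dim B_s$. Fix the mean $s$ of a critical cycle. Then $bs$ is the cost of an edge, and we may put $\alpha_s=\langle-bs\rangle\alpha$. Let $\cN=\{z\in\cM\mid\mu(z)\ge s\}$. A walk that ends in $\cN$ lies in $\cN$, and all cycles in $\cN$ have mean at least $s$. For $y\in\cN$ we can therefore define $\varphi(y)$ as the least value of $c(m)-Kbs$ over all walks in $\cN$ from $y$, of any length $K\ge0$. For every edge in $\cN$ from $y$ to $z$,
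\begin{equation}\label{potential}
\varphi(y)\le c(m)-bs+\varphi(z).
\end{equation}
Call the edge {\it tight\/} if equality holds. A cycle in $\cN$ consists of tight edges if and only if it has mean $s$, that is, if and only if it is critical of mean $s$.

Let $\cX$ be the ${\mathcal O}$-module of all collections $(f_z)_{z\in\cM}$ of bounded series, not assumed to be solutions, with $\ord f_z\ge\varphi(z)$ for $z\in\cN$ and $f_z=0$ for $z\notin\cN$. It is compact for coefficientwise convergence. By \eqref{alpha}, \eqref{potential}, and Proposition~\ref{digits}(b) with $r=0$, the operator $\alpha_s$ maps $\cX$ into itself. It is continuous: by \eqref{key} it is built from $\Phi$, multiplication by monomials, and ${\bf G}^{-1}$, and on $p$-integral series ${\bf G}^{-1}$ is a uniform limit of differential operators. Put
\[ \cB=\bigcap_{K\ge0}\alpha_s^K\cX. \]
Since $\alpha_s$ is injective, it is bijective on $\cB$.

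\begin{lemma}\label{lattice}
The module $\cB$ is a lattice in $B_s$.
\end{lemma}

\begin{proof}
Let $\bg\in\cX$ and $0\le j\le N$. We have $E_{j,z}(\bg)=0$ for $z\notin\cN$, because then all $z-\ba_i$ lie outside $\cN$ too. Changing a coordinate of $m$ from $0$ to $q-1$ increases $c(m)$ by $b$. So \eqref{errors} and Proposition~\ref{digits}(b) give
\[ \ord E_{j,y}(\alpha_s\bg)\ge b+\min\{c(m)-bs+\ord E_{j,z}(\bg)\}, \]
the minimum being over the edges from $y$. Iterating, we find for $y\in\cN$ and large $K$ that
\[ \ord E_{j,y}(\alpha_s^K\bg)\ge Kb+\varphi(y)+\min_{z\in Z}\ord E_{j,z}(\bg). \]
The last term is bounded below on $\cX$. Letting $K\to\infty$ shows that the elements of $\cB$ are families. Thus $\cB$ is a bounded submodule of $W$ on which $\alpha_s$ is bijective. So it lies in $W^{(s)}$, hence in $B_s$.

Conversely, let $\bff\in B_s$. Its orbit under the powers $\alpha_s^K$, $K\in\Z$, is a bounded subset of $B_s$ by \eqref{pure}. Let $\bg$ lie in this orbit and let $y\in\cN$. For large $K$, only walks ending in $Z\cap\cN$ contribute to \eqref{walks}, so
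\[ \|g_y\|_{r_0/q^K}\ll p^{-\varphi(y)}\max_{z\in Z}\|(\alpha_s^{-K}\bg)_z\|_{r_0}\ll p^{-\varphi(y)}, \]
with constants independent of $\bg$, $y$, and $K$. Letting $K\to\infty$, we see that a nonzero multiple of $\bff$ has its whole orbit in $\cX$, and so lies in $\cB$.
\end{proof}

Let $\cH_s$ be defined like $\cH$, but with index set $Z\cap\cN$. Let $H_s$ be the operator on $\cH_s$ given by \eqref{hasse} with the sum taken over tight edges. It is block triangular with respect to the strongly connected components of the graph of tight edges. The diagonal blocks involve exactly the edges of the critical cycles of mean $s$. Hence
\begin{equation}\label{product}
\det(I-TH)=\prod_s\det(I-TH_s).
\end{equation}
Define a continuous surjection $\iota:\cX\to\cH_s$ by
\[ \iota(\bff)_z=\ini\big(\langle-\varphi(z)\rangle f_z\big)\bmod{\mathfrak m}. \]
Proposition~\ref{digits}(c) and Corollary~\ref{chase} give $\iota\alpha_s=H_s\iota$. The space $\cH_s'=\bigcap_KH_s^K\cH_s$ has dimension $\deg\det(I-TH_s)$, and $H_s$ is bijective on it.

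\begin{lemma}\label{reduction}
The map $\iota$ induces an isomorphism $\cB/{\mathfrak m}\cB\to\cH_s'$.
\end{lemma}

\begin{proof}
Clearly $\iota(\cB)\subseteq\cH_s'$. For $h\in\cH_s'$, the sets $\iota^{-1}(h)\cap\alpha_s^K\cX$ are nonempty, compact, and decreasing. So $h\in\iota(\cB)$.

Let $\bff\in\cB$ satisfy $\iota(\bff)=0$. Then $\iota(\alpha_s^{-K}\bff)=0$ for all $K$. Suppose that $\langle-\varphi(y)\rangle f_y$ has a unit coefficient for some $y\in\cN$. By Corollary~\ref{chase} and \eqref{transport}, for large $K$ there is a walk $m$ of length $K$ from $y$ to some $z\in Z\cap\cN$ such that
\[ \langle c(m)-Kbs-\varphi(y)\rangle\,(\alpha_s^{-K}\bff)_z \]
has a unit initial coefficient. By \eqref{potential}, $c(m)-Kbs-\varphi(y)\ge-\varphi(z)$. Hence $\iota(\alpha_s^{-K}\bff)\ne0$, a contradiction. Thus $\bff\in{\mathfrak m}\cX$. The same applies to every $\alpha_s^{-K}\bff$, so $\bff\in{\mathfrak m}\cB$.
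\end{proof}

Lemmas \ref{lattice} and \ref{reduction} give $\dim B_s=\deg\det(I-TH_s)$. Theorem~\ref{rank} now follows from Corollary~\ref{bounded} and \eqref{product}. \qed

\section{Proof of Theorem \ref{content}}

The automorphism group of a lattice is profinite. So for the mean $s$ of a critical cycle, $\alpha_s^{-K}$ tends to the identity on $W^{(s)}$ as $K\to\infty$ through factorials.

Let $z$ be critical, with $\Delta(y,z)<\infty$, and put $s=\mu(z)$. By appending the critical cycle of length one at $z$, we see that $\Delta(y,z)$ is attained by walks of every large length~$K$. Equation \eqref{walks} with $r=0$ gives
\[ \ord f_y\le\Delta(y,z)+\ord\ini(\alpha_s^{-K}\bff)_z. \]
The components of slope greater than $s$ contribute nothing at $z$, by Corollary~\ref{bounded}. Those of smaller slope tend to $0$ by \eqref{pure}. So $(\alpha_s^{-K}\bff)_z\to f_z^{(s)}$ as $K\to\infty$ through factorials. This proves that $\ord f_y$ is at most the stated minimum.

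For the opposite inequality we may assume, by the ultrametric inequality, that $\bff\in B_s$ for some $s$ and that $f_y\ne0$. Start from a coefficient of $f_y$ of least ordinal and apply Corollary~\ref{chase} repeatedly with $k=b$. This produces an infinite walk $y=z_0,z_1,\dots$ in $\cN$ and coefficients $\xi_K$ of $(\alpha_s^{-K}\bff)_{z_K}$ such that
\begin{equation}\label{geodesic}
\ord f_y=c_K-Kbs+\ord\xi_K,
\end{equation}
where $c_K$ is the cost of the first $K$ edges. For large $K$, $\xi_K$ is the coefficient of an initial monomial. By \eqref{pure}, $\ord\xi_K$ is bounded below, so $c_K-Kbs$ is bounded above.

Decompose the first $K$ edges into cycles and a path without repeated vertices. All the cycles have mean at least $s$, so the number having mean greater than $s$ is bounded independently of $K$. A vertex visited infinitely often therefore lies on a cycle of mean $s$ in $\cN$. Choose a vertex $z$ that equals $z_K$ for infinitely many factorials~$K$. It is critical with $\mu(z)=s$, and for large such $K$ Equation \eqref{geodesic} gives
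\[ \ord f_y\ge\Delta(y,z)+\ord\ini(\alpha_s^{-K}\bff)_z. \]
Passing to the limit completes the proof. \qed

\section{The theorem of Adolphson and Sperber}

We first make the results explicit when $e=N$. For $x\in D^{-1}\Z^N$ put
\[ \omega(x)=\lim_{k\to\infty}c(x\bmod p^k)/k, \]
where $x\bmod p^k$ is the representative of $x$ in $I_k$. The limit exists because the digits of $x$ are eventually periodic with period $b$. We use the symbol $[x]_l=\prod_j[x_j]_{l_j}$ of \cite{AS}, which is determined by $[x_j]_0=1$ and $[x_j]_{i-1}=(x_j+i)[x_j]_i$. Suppose that $x$ and $x+l$ have negative integer coordinates in the same positions. Then by \cite[Proposition~2.5]{AS2}, for all large $k$,
\begin{equation}\label{digitsum}
\ord\big(\pi^{l_1+\dots+l_N}[x]_l\big)=c((x+l)\bmod p^k)-c(x\bmod p^k).
\end{equation}
By the Euler equations, the members of a family have the form $f_z=\sum_{Ax=z}P_x(\log\Lambda)\Lambda^x$ with polynomials $P_x$.

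\begin{proposition}\label{toric}
Let $e=N$.

{\bf (a)} If $P_x\ne0$, the slopes $s$ for which $\bff^{(s)}$ has a nonzero term in $\Lambda^x$ lie in $\omega(x)+\N$, and the largest is $\omega(x)+\deg P_x$. If $P_x=0$ there are none.

{\bf (b)} The rank in Theorem~\ref{rank} is the number of $v\in[-1,0]^N\cap D^{-1}\Z^N$ with $Av\in\cM$ and $\omega(v)=\mu(Av)$.
\end{proposition}

\begin{proof}
(a) Lowering $x_j$ by one applies $\pi^{-1}(x_j+\partial_j)$ to $P_x$, where $\partial_j$ is differentiation with respect to $\log\Lambda_j$. This operator is invertible if $x_j\ne0$. Put $l=(q-1)x\in\Z^N$. One passes from both $x$ and $qx$ to their coordinatewise minimum by invertible steps. So $P_{qx}$ is obtained from $P_x$ by a fixed operator, equal to $\pi^{l_1+\dots+l_N}[x]_l$ plus terms that lower the degree. By \eqref{digitsum} this scalar has ordinal $-b\omega(x)$.

Next, ${\bf G}$ acts on the coefficient of each power of $\Lambda$ as a unit plus terms that lower the degree, and $\psi(P(\log\Lambda)\Lambda^{px})=P(p^{-1}\log\Lambda)\Lambda^x$. Therefore $\bff\mapsto P_x$ intertwines $\Theta$ with an operator that preserves the filtration by degree and acts on the graded piece of degree $i$ by a scalar of ordinal $-b(\omega(x)+i)$. This proves (a).

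(b) For an initial monomial $\Lambda^v$, the only $m\in I_b$ for which $\Lambda^{m+qv}$ is initial is $m=(1-q)v$. So $H$ sends $\Lambda^v$ at the vertex $z$ to a multiple of $\Lambda^v$ at the vertex $Av+q(z-Av)$. Thus $H$ is triangular when the basis is ordered by $|z-Av|_1$. The diagonal entry is nonzero exactly when $z=Av$ and the cycle of length one with label $(1-q)v$ is critical. That cycle has mean $\omega(v)$.
\end{proof}

Now let the center be arbitrary and suppose that $w(\ba_j)=1$ for a linear form $w$, called the weight. Let $w_i$ be the largest weight of a point of $\cM_{b+i}$, let $T_i$ be the finite set where it is attained, and put $\eta=-(w_1+\dots+w_b)/b$. A walk $m=\sum_{i<k}d_ip^i$ from $y$ to $z$, where $k=Kb$ and $d_i\in I_1$, determines {\it intermediate points\/} $y=z_0,\dots,z_k=z$ by $z_i=Ad_i+pz_{i+1}$. We have $z_i\in\cM_{b+i}$ and $|d_i|_1=w(z_i)-pw(z_{i+1})$. Summing gives
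\begin{equation}\label{weights}
c(m)-k\eta=\frac{w(y)-w(z)}{p-1}+\sum_{i=1}^k\big(w_i-w(z_i)\big).
\end{equation}
So every cycle has mean at least $\eta$, with equality if and only if $z_i\in T_i$ for all $i$. Define matrices
\[ U_i(\Lambda)=\bigg(\sum_{d\in I_1,\ Ad=y-pz}\frac{\Lambda^d}{d_1!\cdots d_N!}\bigg)_{y\in T_i,\ z\in T_{i+1}}. \]

\begin{corollary}\label{classical}
Let $A$ be nonconfluent. If $u\in-C(A)^\circ$, then $\mu$ is constant on~$\cM$, and it equals $\eta$ for all $p$ beyond a bound depending only on $A$ and $D$. For any $u$ such that $\mu=\eta$ on $\cM$, and any center with $e=0$, the rank in Theorem~\ref{rank} is the number of nonzero eigenvalues of
\[ U_0(\lambda)U_1(\lambda^p)\cdots U_{b-1}(\lambda^{p^{b-1}})\bmod{\mathfrak m}. \]
\end{corollary}

\begin{proof}
Let $u\in-C(A)^\circ$. By \eqref{deep} every cycle leads to every vertex, so $\mu$ is constant. In each of the finitely many cosets of $\Z A$ in $\cP$, fix a point of $-C(A)^\circ$ of largest weight. This selects points $z_i\in T_i$, and for large $p$ we have $z_i-pz_{i+1}=Ad_i$ with $d_i\in\N^N$ by \eqref{deep}. If the $j$-th coordinate of $d_i$ were at least $p$, then $z_{i+1}+\ba_j$ would lie in $\cM_{b+i+1}$ and have weight greater than $w_{i+1}$. So $d_i\in I_1$, and we obtain a cycle of mean $\eta$.

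For the last assertion, the displayed product is given by \eqref{hasse} with the sum taken over the edges whose intermediate points lie in the $T_i$. The cycles formed by these edges are exactly the critical ones. As in \eqref{product}, the product has the same nonzero eigenvalues as $H$.
\end{proof}

We come to the series of \cite{AS}. By the remark after \cite[Corollary~2.22]{AS}, it is enough to consider interior parameters. Let $v\in[-1,0]^N\cap D^{-1}\Z^N$ with $\beta=Av\in-C(A)^\circ$, and take $u=\beta$ and $e=N$. For $y\in\cM$ let
\[ F_y=\sum_l[v]_l\Lambda^{v+l}, \]
the sum being over $l\in\Z^N$ with $A(v+l)=y$, with $l_j\le0$ if $v_j=-1$, and with $l_j\ge0$ if $v_j=0$. Define $v^{(i)}\in[-1,0]^N$ by $v^{(0)}=v$ and $v^{(i+1)}-pv^{(i)}\in I_1$. Theorem~2.21 of \cite{AS} says that all $F_y$ are $p$-integral provided that
\begin{equation}\label{hyp}
\text{each $Av^{(i)}$ has largest weight in $(Av^{(i)}+\Z A)\cap(-C(A)^\circ)$.}
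\end{equation}

\begin{corollary}\label{old}
Assume \eqref{hyp}. Then for every $y\in\cM$
\[ \ord F_y=\min\sum_{i=1}^k\big(w_i-w(z_i)\big)\ge0, \]
where $z_0,\dots,z_k$ runs over the intermediate points of all walks from $y$ to $\beta$. Moreover, as $v$ varies over the vectors in $[-1,0]^N\cap D^{-1}\Z^N$ that satisfy \eqref{hyp} and have $Av\in\cM$, the series $F_y$ form a basis for the bounded solutions in $V_y$.
\end{corollary}

\begin{proof}
The cycle at $\beta$ with label $(1-q)v$ has intermediate points $z_i=Av^{(b-i)}$. So \eqref{hyp} is equivalent to $\omega(v)=\eta$, and it implies that $\mu=\eta$ and that $\beta$ is critical. By \cite[Lemma~2.13, Corollary~2.16, and Proposition~5.1]{AS}, the $F_y$ are solutions, lie in $R$, and satisfy $\partial F_y/\partial\Lambda_j=F_{y-\ba_j}$. Thus $f_y=\pi^{w(y)-w(\beta)}F_y$ defines a family.

All its exponents satisfy $\omega(v+l)=\omega(v)$, so it has slope $\eta$ by Proposition~\ref{toric}(a) and is bounded by Corollary~\ref{bounded}. Its only initial term is $\Lambda^v$ in $f_\beta$. Theorem~\ref{content} gives $\ord f_y=\Delta(y,\beta)$, and \eqref{weights} turns this into the stated formula.

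The families attached to different $v$ have different initial terms, so they are linearly independent. By Proposition~\ref{toric}(b) they form a basis for the bounded families. Finally, $\bff\mapsto f_y$ is an isomorphism $W\to V_y$ that preserves boundedness in both directions, by Proposition~\ref{descent} applied with $y$ in place of $u$.
\end{proof}

For $A=\{1\}$ and $v=-1$ we have $F_{-1-a}=\pm a!\,\Lambda^{-1-a}$, and Corollary~\ref{old} is Legendre's formula for $\ord a!$.

\section{Examples}

In both examples $p$ is any prime, $e=0$, and $\lambda$ is any center. A bar denotes reduction modulo ${\mathfrak m}$.

Let $A=\{(1,0),(1,1),(1,3),(1,4)\}$ and $u=(1,2)$. Sturmfels and Takayama \cite{ST} found that this system has rank $5$, one more than the volume. The semigroup $\N A$ contains all lattice points of $C(A)$ except $u$, so $\cM$ consists of the nonzero lattice points of $-C(A)$ and $\eta=1$. There are cycles of mean $1$ at $-\ba_1$ and $-\ba_4$, and one or the other leads to each vertex. So $\mu=\eta$ and Corollary~\ref{classical} applies.

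Put $g=\bar\lambda_1+\bar\lambda_2Y+\bar\lambda_3Y^3+\bar\lambda_4Y^4$. The $(i,j)$ entry of $\overline{U_0(\lambda)}$, for $0\le i,j\le4$, is the coefficient of $Y^{pj-i}$ in $-g^{p-1}$. Up to sign, the product in Corollary~\ref{classical} is therefore the matrix of the $b$-th power of the Cartier operator on the forms $Y^{i-1}dY/g$, $0\le i\le4$. On the projective line the Cartier operator lowers the order of multiple poles and is bijective on forms with simple poles. Here the poles lie at $0$, $\infty$, and the roots of $g$. We conclude that {\it the number of independent $p$-integral solutions at $\lambda$ is one more than the number of distinct roots of $g$.} If instead $u\in\N A$, then $0\in\cM$, and the cycle of mean $0$ at the origin leads to every vertex. It is the only critical cycle, so the number drops to $1$ at every $\lambda$.

Next let $A=\{(1,0,0),(1,1,0),(1,0,1),(1,-1,-1)\}$ and $u=-\ba_2-\ba_3$. Here $\N A=C(A)\cap\Z^3$, and $\cM$ consists of the lattice points in the interior of $-C(A)$ and in the relative interior of the facet containing $u$. The only cycle in that facet is the one at $u$ with label $(0,q-1,q-1,0)$. It has mean $2$, and it is critical because no interior cycle leads to $u$. It accounts for the solution $(\Lambda_2\Lambda_3)^{-1}$, which is the one supplied by \cite[Theorem~2.21]{AS}. By \eqref{weights}, the critical cycles in the interior are those whose intermediate points all equal $-\ba_1$, and they have mean $1$. By Theorem~\ref{rank}, there is a second $p$-integral solution at $\lambda$ if and only if
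\[ \big(\bar\lambda_1+\bar\lambda_2Y_1+\bar\lambda_3Y_2+\bar\lambda_4Y_1^{-1}Y_2^{-1}\big)^{p-1} \]
has nonzero constant term, whether or not the corresponding cubic curve is smooth. The two solutions have slopes $2$ and $1$, respectively.

\begin{thebibliography}{99}

\bibitem{A} A. Adolphson. Hypergeometric functions and rings generated by monomials. Duke Math.\ J. {\bf 73} (1994), 269--290.

\bibitem{AS1} A. Adolphson and S. Sperber. On the $p$-integrality of $A$-hypergeometric series. arXiv:1311.5252.

\bibitem{AS2} A. Adolphson and S. Sperber. On integrality properties of hypergeometric series. Funct.\ Approx.\ Comment.\ Math.\ {\bf 65} (2021), 7--31; arXiv:1905.03235.

\bibitem{AS3} A. Adolphson and S. Sperber. $A$-hypergeometric series and a $p$-adic refinement of the Hasse-Witt matrix. Abh.\ Math.\ Semin.\ Univ.\ Hambg.\ {\bf 91} (2021), 225--256.

\bibitem{AS} A. Adolphson and S. Sperber. The Dwork-Frobenius operator on hypergeometric series. arXiv:2204.09814.

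\bibitem{Am} Y. Amice. Interpolation $p$-adique. Bull.\ Soc.\ Math.\ France {\bf 92} (1964), 117--180.

\bibitem{BCOQ} F. Baccelli, G. Cohen, G. J. Olsder, and J.-P. Quadrat. Synchronization and Linearity. Wiley, 1992.

\bibitem{Be} F. Beukers. Algebraic $A$-hypergeometric functions. Invent.\ Math.\ {\bf 180} (2010), 589--610.

\bibitem{BV} F. Beukers and M. Vlasenko. Dwork crystals II. arXiv:1907.10390.

\bibitem{Bl1} R. Blache. Valuation of exponential sums and the generic first slope for Artin-Schreier curves. J. Number Theory {\bf 132} (2012), 2336--2352.

\bibitem{Bl2} R. Blache. Congruences for $L$-functions of additive exponential sums. Preprint, 2012.

\bibitem{Bo} M. Boyarsky. $p$-adic gamma functions and Dwork cohomology. Trans.\ Amer.\ Math.\ Soc.\ {\bf 257} (1980), 359--369.

\bibitem{CF} X. Caruso and F. F\"urnsinn. Algorithms for algebraic and arithmetic attributes of hypergeometric functions. arXiv:2601.16105.

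\bibitem{CT} B. Chiarellotto and N. Tsuzuki. Log-growth filtration and Frobenius slope filtration of $F$-isocrystals at the generic and special points. Doc.\ Math.\ {\bf 16} (2011), 33--69.

\bibitem{C} G. Christol. Fonctions hyperg\'eom\'etriques born\'ees. Groupe de travail d'analyse ultram\'etrique {\bf 14} (1986--87), exp.\ 8.

\bibitem{D1} B. Dwork. $p$-adic cycles. Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\ {\bf 37} (1969), 27--115.

\bibitem{D2} B. Dwork. On $p$-adic differential equations II. Ann.\ of Math.\ (2) {\bf 98} (1973), 366--376.

\bibitem{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki. $D$-Modules, Perverse Sheaves, and Representation Theory. Progr.\ Math.\ 236, Birkh\"auser, 2008.

\bibitem{K} N. Katz. Travaux de Dwork. S\'eminaire Bourbaki, exp.\ 409, Lecture Notes in Math.\ 317, Springer, 1973.

\bibitem{M} Y. Morita. A $p$-adic analogue of the $\Gamma$-function. J. Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ {\bf 22} (1975), 255--266.

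\bibitem{O} S. Ohkubo. Logarithmic growth filtrations for $(\varphi,\nabla)$-modules over the bounded Robba ring. Compos.\ Math.\ {\bf 157} (2021); arXiv:1809.04065.

\bibitem{ST} B. Sturmfels and N. Takayama. Gr\"obner bases and hypergeometric functions. Gr\"obner Bases and Applications, London Math.\ Soc.\ Lecture Note Ser.\ 251, Cambridge Univ.\ Press, 1998, 246--258.

\end{thebibliography}
\end{document}
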